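\documentclass[conference,onecolumn]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}{Definition}[section]
\newtheorem{eg}{Example}[section]

\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RK}{R_{\KK}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\OT}{\mathsf{OT}}
\newcommand{\OLE}{\mathsf{OLE}}

\begin{document}

\title{Beyond Assisted Common Information:\\
Stronger Bounds for Secure Two-Party Sampling}
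\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two parties hold samples of one pair of dependent random variables and wish
to turn them, securely and with unlimited interaction, into samples of
another pair. Prabhakaran and Prabhakaran bounded the rate of this conversion
using the assisted common information, or tension, region. They asked whether
their bound is tight. We show that it is not tight up to any constant factor,
even when all four random variables are bits: the optimal rate can be
arbitrarily close to $1$ while the bound is arbitrarily large.

The main tool is a five-dimensional region. It gives a single-letter bound
for all finite distributions, with the tension bound as a special case. In
the limit of weak correlation, it shows that the rate is at most the ratio of
the ranks of the two correlations. A second general bound shows that the
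tension bound is also loose, by a constant factor, in cases where oblivious
transfer is the target or the set up.
\end{abstract}

\section{Introduction}

The notions of common information due to G\'acs and K\"orner~\cite{GK} and to
Wyner~\cite{Wyner} both ask how well a third random variable $Q$ can account
for the dependence between $X$ and $Y$. Prabhakaran and
Prabhakaran~\cite{PP10} placed them in one region, later named the
\emph{region of tension}~\cite{PP14}:
\begin{align*}
K[X;Y|Q]&:=\big(I(Y;Q|X),\,I(X;Q|Y),\,I(X;Y|Q)\big),\\
\KK(X;Y)&:=\{a\in\mathbb{R}^3: a\ge K[X;Y|Q]\text{ for some }Q\}.
\end{align*}
Let $R^*$ be the largest rate at which samples of a \emph{target} $(U,V)$ can
be securely produced per sample of a \emph{set up} $(X,Y)$. They proved the
\emph{tension bound}%
\footnote{This is \cite[Corollary III.2]{PP10}, where the multiplicities
$n_1,n_2$ are printed in the opposite order. The extension to statistical
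security is in~\cite{PP14}.}
\begin{equation}\label{eq:tension}
R^*\le\RK:=\sup\{R:\KK(X;Y)\subseteq R\,\KK(U;V)\}.
\end{equation}
It subsumes the monotones of Wolf and Wullschleger~\cite{WW}, and its channel
version~\cite{RP} improves the bound of Ahlswede and Csisz\'ar~\cite{AC} on
oblivious transfer (OT) capacity. Whether \eqref{eq:tension} can ever be loose
was left open in both \cite{PP10} and~\cite{PP14}. Later work gave spectral
criteria for reductions without communication~\cite{SNIR,SNIS} and studied
reductions with one message~\cite{OMSR}. For unrestricted interaction we know
of no general bound stronger than \eqref{eq:tension}, and of no answer to the
question.

We give such a bound (Theorem~\ref{thm:main}) and answer the question.
\emph{For every $\epsilon>0$ there are a binary set up and a binary target
with $|R^*-1|\le\epsilon$ and $\RK\ge1/\epsilon$}
(Corollary~\ref{cor:gap}). Thus no function of the alphabet sizes bounds
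$\RK/R^*$.

What the tension region misses is dimension. A sparse string $U^m$ has little
entropy, but it can be correlated with a string $W^m$ that has $m$ finely
resolved degrees of freedom. When the set up is weakly correlated, the
dependence of $W^m$ on the other party's output must pass, approximately,
through $O(n)$ real parameters, where $n$ is the number of set up samples.
Our region captures this by revealing information in two stages: first the
quantized parameters, and then $Q$. It leads to a rank bound
(Theorem~\ref{thm:rank}) which is attained in examples where
\eqref{eq:tension} is off by an arbitrary factor.

In Section~\ref{sec:reverse} we prove a further constraint, in which the
inclusion of \eqref{eq:tension} is reversed. It shows that oblivious linear
evaluation over $\mathbb{F}_q$ yields at most $0.862\log q+1.3$ OTs per
sample, while the tension bound is at least $\log q-3$.

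\section{A Two-Stage Region}

\subsection{Background}

The set up and the target have finite alphabets. Logarithms are to base $2$,
$h$ is the binary entropy function, and vectors are compared coordinate-wise.
We use $D(\nu\|\mu)\le\chi^2(\nu\|\mu)\log e$, and Pinsker's inequality in
the form $|\E_\nu F-\E_\mu F|\le\sqrt{D(\nu\|\mu)/2}$ for $0\le F\le1$.

The \emph{common part} $U\wedge V$ is the connected component containing
$(U,V)$ in the bipartite graph of their support. If $T-U-V$ and $T-V-U$ are
both Markov chains, so is $T-(U\wedge V)-UV$
\cite[proof of Corollary II.2]{PP10}. We also use the following facts
from~\cite{PP14}. The region $\KK$ is closed and convex, and it is additive
(as a Minkowski sum) over independent pairs. Its axis intercepts are the
three monotones of~\cite{WW}.

\paragraph{Secure Protocols}
Alice and Bob receive $\bX$ and $\bY$, which form $n$ independent copies of
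$(X,Y)$. Using private randomness, they exchange messages with transcript
$M$, and output strings $\bU$ and $\bV$ of length $m$. A rate $R>0$ is
\emph{achievable} if there is a sequence of protocols with $n\to\infty$ and
$m/n\to R$ such that $(\bU,\bV)$ is within total variation distance $o(1)$ of
$m$ independent copies of $(U,V)$, and
\begin{equation}\label{eq:sec}
I(\text{Alice's view};\bV|\bU)=o(n),\qquad
I(\text{Bob's view};\bU|\bV)=o(n).
\end{equation}
$R^*$ is the supremum of the achievable rates, or $0$ if there are none. Every
smaller positive rate is achievable, by ignoring part of the set up. Perfect
security~\cite{PP10} and statistical security~\cite{PP14} against
honest-but-curious parties both imply \eqref{eq:sec}, so our bounds apply to
them. The protocol we construct is statistically secure.

\subsection{The Region and the Bound}

\begin{defn}
Let $C=U\wedge V$, and let $W$ be finite valued with $W-U-V$. The region
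$\LL_W(U;V)$ consists of the vectors in $\mathbb{R}^5$ which are at least
\[
\big(I(V;Q'|UWT),\;\; I(W;Q'V|T)-I(U;V|C),\;\; I(W;V|Q'T),\;\;
I(U;T|VW),\;\; I(UW;T|V)\big)
\]
for some $T,Q'$ with $T-UW-V$ and $H(C|T)=0$.
\end{defn}

Apply Carath\'eodory's theorem first to $Q'$, for each value of $T$, and then
to $T$. This bounds both alphabets in terms of those of $U,V,W$. It preserves
the law of $(U,V,W)$, the five quantities, $I(T;V|UW)$ and $H(C|T)$. In
particular, $\LL_W(U;V)$ is closed.

On the side of the set up, we measure how well $Q$ can be predicted from $Y$
and a short description of a prior on $X$.

\begin{defn}\label{def:pred}
A finite valued $Q$, given by a channel $p(\cdot|x,y)$, is
\emph{$(N,\beta,\kappa)$-predictable} if the following holds for some set
$\Gamma$ of at most $N$ channels $\gamma(\cdot|y)$ and some function
$b:\sX\times\sY\to[0,\infty]$ with $\E\,b(X,Y)\le\beta$. For each p.m.f.\
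$\mu$ on $\sX$ there is a $\gamma_\mu\in\Gamma$ such that, for all $y$ and all
p.m.f.s $\nu\ll\mu$,
\begin{equation}\label{eq:pred}
D\Big(\sum_x\nu(x)p(\cdot|x,y)\,\Big\|\,\gamma_\mu(\cdot|y)\Big)
\le\sum_x\nu(x)b(x,y)+\kappa D(\nu\|\mu).
\end{equation}
Here $\beta,\kappa\ge0$.
\end{defn}

The following is our general bound. It is proved in
Section~\ref{sec:proofmain}.

\begin{thm}\label{thm:main}
Let $R$ be achievable, let $Q$ be $(N,\beta,\kappa)$-predictable, and let
$0<t\le1$. Put
\[
\beta_t:=\beta+\frac{\kappa}{t}\,I(X;YQ)+\min\{I(X;Y),\,t\log|\sX|\}.
\]
Then, for every finite valued $W$ with $W-U-V$,
\[
\big(I(Y;Q|X),\;\beta_t,\;I(X;Y|Q),\;t\log|\sX|,\;t\log|\sX|+\log N\big)
\in R\,\LL_W(U;V).
\]
\end{thm}

\subsection{Behavior at $N=1$ and Connection to the Tension Bound}

\begin{corol}
Theorem~\ref{thm:main} implies \eqref{eq:tension} for every set up and
target.
\end{corol}
\begin{IEEEproof}
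Every $Q$ is $(1,I(X;Q|Y),0)$-predictable: take $\gamma=p_{Q|Y}$ and
$b(x,y)=D(p(\cdot|x,y)\|\gamma(\cdot|y))$, and use convexity. Take $W=U$ and
let $t\to0$. By closedness we obtain $T,Q'$ whose first three quantities are
at most $K[X;Y|Q]/R$, and for which $I(T;V|U)=I(T;U|V)=H(C|T)=0$. Then
$T-C-UV$, so $I(U;V|T)=I(U;V|C)$. The first three quantities therefore equal
$K[U;V|Q'T]$.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

Below, $J$ is uniform on $\{1,\dots,m\}$ and independent of everything else.

\begin{lem}\label{lem:single}
Let $(\bA,\bZ)$ be within total variation distance $o(1)$ of $m$ independent
copies of a fixed finite pair. Let $F$ be arbitrary, and let $F_j$ be a
function of $(F,A_{<j},\bZ)$. Then
$m\,I(A_J;JF_J|Z_J)\le I(\bA;F|\bZ)+o(m)$.
\end{lem}
\begin{IEEEproof}
The chain rule gives $H(\bA|\bZ F)\le mH(A_J|Z_JJF_J)$. Continuity of entropy
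gives $H(\bA|\bZ)=mH(A_J|Z_J)+o(m)$.
\end{IEEEproof}

Fix protocols achieving $R$. Let Alice append to $M$ the string $\bC$ of
common parts, computed from $\bU$. This preserves \eqref{eq:sec}, since
$H(\bC|\bV)=o(n)$ by Fano's inequality. Generate $\bQ$ from $(\bX,\bY)$, and
$\bW$ from $\bU$, memorylessly and with fresh randomness.

The conditional probability of $(M,\bU,\bV)$ given $(\bX,\bY)$ is a function
of $(M,\bU,\bX)$ times a function of $(M,\bV,\bY)$. Hence
\begin{equation}\label{eq:markov}
\bU\bW-\bX M-\bY\bQ\bV,\qquad \bV-\bY M-\bX\bQ\bU\bW .
\end{equation}
We also have the standard inequalities
\begin{equation}\label{eq:std}
\begin{aligned}
I(\bX;\bY|M)&\le nI(X;Y), & I(\bX;\bY|\bQ M)&\le nI(X;Y|Q),\\
I(\bY;\bQ|\bX M)&\le nI(Y;Q|X),\quad & I(\bX;\bQ|\bY M)&\le nI(X;Q|Y).
\end{aligned}
\end{equation}
The first row holds because each message is computed from one party's view.
The second follows from $\bQ-\bX\bY-M$.

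\emph{Step 1: revealing a few samples.}
We use the conditioning argument known as wringing or
pinning~\cite{Ahlswede,Montanari,RT}. By \eqref{eq:markov} and
\eqref{eq:std},
\[
I(\bX;\bY\bQ|\bW M)\le I(\bX;\bY\bQ|M)\le nI(X;YQ).
\]
Expand the left side by the chain rule, taking the coordinates of $\bX$ in a
uniformly random order. One of the first $\lceil tn\rceil$ terms has
expectation at most $I(X;YQ)/t$. So there is a fixed set of fewer than $tn$
coordinates such that, if $B$ is the restriction of $\bX$ to it, the average
of $I(X_i;\bY\bQ|\bW BM)$ over the other coordinates is at most $I(X;YQ)/t$.
Coordinates in the set contribute zero. Thus
\begin{equation}\label{eq:pin}
H(B)\le nt\log|\sX|,\qquad
\sum_{i=1}^nI(X_i;\bY\bQ|\bW BM)\le\frac nt\,I(X;YQ).
\end{equation}

\emph{Step 2: revealing the predictions.}
Let $\mu_i$ be the law of $X_i$ given $(\bW,B,M)$, and let $\nu_i$ be its law
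given $(\bW,B,M,\bY,Q_{<i})$. Put
\[
S:=(M,B,\gamma_{\mu_1},\dots,\gamma_{\mu_n}),
\]
which is a function of $(\bW,B,M)$. The law of $Q_i$ given
$(\bW,S,\bY,Q_{<i})$ is $\sum_x\nu_i(x)p(\cdot|x,Y_i)$, and
$\gamma_{\mu_i}(\cdot|Y_i)$ is determined by $(S,\bY)$. Therefore
\begin{align}
I(\bW;\bQ|\bY S)&=\sum_iI(\bW;Q_i|\bY SQ_{<i})
\le\sum_i\E\,D\Big(\sum_x\nu_i(x)p(\cdot|x,Y_i)\,\Big\|\,
   \gamma_{\mu_i}(\cdot|Y_i)\Big)\notag\\
&\stackrel{(a)}{\le}n\beta+\kappa\sum_iI(X_i;\bY Q_{<i}|\bW BM)
\stackrel{(b)}{\le}n\beta+\frac{n\kappa}{t}I(X;YQ),\label{eq:key}
\end{align}
where (a) is \eqref{eq:pred} and (b) is \eqref{eq:pin}.

\emph{Step 3: inequalities for blocks.}
We claim that
\begin{align}
I(\bV;S|\bU\bW)&=o(n),\label{eq:b0}\\
I(\bV;\bQ S|\bU\bW)&\le nI(Y;Q|X)+o(n),\label{eq:b1}\\
I(\bW;\bQ\bV|S)&\le mI(U;V|C)+n\beta_t+o(n),\label{eq:b2}\\
I(\bW;\bV|\bQ S)&\le nI(X;Y|Q),\label{eq:b3}\\
I(\bU;S|\bV\bW)&\le nt\log|\sX|+o(n),\label{eq:b4}\\
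I(\bU\bW;S|\bV)&\le nt\log|\sX|+n\log N+o(n).\label{eq:b5}
\end{align}
The left side of \eqref{eq:b0} is at most $I(\bV;\bX M|\bU)=o(n)$. That of
\eqref{eq:b1} exceeds this bound by at most
$I(\bV;\bQ|\bX M\bU\bW)\le I(\bY;\bQ|\bX M)$. That of \eqref{eq:b3} is at
most $I(\bW\bX;\bV|\bQ M)\le I(\bX;\bY|\bQ M)$. These three claims now follow
from \eqref{eq:std}.

For \eqref{eq:b4} and \eqref{eq:b5}, use $I(\bU\bW;M|\bV)=o(n)$ and the bound
on $H(B)$. The predictions have entropy at most $n\log N$, and they are
determined by $(\bW,B,M)$.

For \eqref{eq:b2}, the chain rule and the second chain in \eqref{eq:markov}
give
\[
I(\bW;\bQ\bV|S)\le I(\bW;\bV|S)+I(\bW;\bY|\bV S)+I(\bW;\bQ|\bY S).
\]
The first term is at most
$H(\bV|\bC)-H(\bV|\bU\bW\bX M)=mI(U;V|C)+o(n)$. The third is bounded in
\eqref{eq:key}. The second is at most $I(\bW B;\bY|\bV M)$. This is at most
$H(B)+o(n)$ by \eqref{eq:sec}. It is also at most
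$I(\bW\bX;\bY\bV|M)=I(\bX;\bY|M)\le nI(X;Y)$. This proves \eqref{eq:b2}.

\emph{Step 4: passing to a single letter.}
Take $T=(J,S,W_{<J})$ and $Q'=\bQ$, together with $(U_J,V_J,W_J)$. Then $T$
determines $C_J$. Apply Lemma~\ref{lem:single} to \eqref{eq:b0},
\eqref{eq:b1}, \eqref{eq:b4} and \eqref{eq:b5}. This gives
$I(V_J;T|U_JW_J)=o(1)$, and the required bounds on the first, fourth and fifth
coordinates up to $o(1)$. The other two follow from \eqref{eq:b2},
\eqref{eq:b3} and the chain rule in $\bW$:
\[
mI(W_J;Q'V_J|T)\le I(\bW;\bQ\bV|S),\qquad
mI(W_J;V_J|Q'T)\le I(\bW;\bV|\bQ S).
\]
The law of $(U_J,V_J,W_J)$ tends to that of $(U,V,W)$. Reduce the alphabets
of $T$ and $Q'$ as described above, and pass to a convergent subsequence. The
limit has all the required properties.\hfill$\blacksquare$

\section{Application to Weak Correlations}

\subsection{A Rank Bound}

Let $p_\rho$, for small $\rho>0$, be joint p.m.f.s on fixed alphabets of size
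at least two. We call them a \emph{weak family of rank $r$} if, as
$\rho\to0$, they converge to a p.m.f.\ of full support and
\[
p_\rho(x,y)=p_\rho(x)\,p_\rho(y)\,\big(1+\rho A(x,y)+o(\rho)\big)
\]
for a matrix $A$ of rank $r$. The next theorem is proved in
Section~\ref{sec:proofrank}.

\begin{thm}\label{thm:rank}
If the set up is a weak family of rank $r$ and the target is a weak family of
rank $s\ge1$, then
\[
\limsup_{\rho\to0}R^*\le r/s .
\]
\end{thm}

Here $R^*$ is evaluated at each fixed $\rho$, so the block length and the
number of rounds are unrestricted. The bound does not involve the entropies of
the two pairs or the ratio of their mutual informations.

\subsection{An Unbounded Gap for Bits}

Let $w_\delta(1)=\delta$ and $w_\delta(0)=1-\delta$. Define a p.m.f.\ on
$\{0,1\}^2$ by
\[
P_{\delta,\rho}(u,v)\propto
w_\delta(u)\,w_\delta(v)\,\big(1+\rho(-1)^{u+v}\big).
\]
Thus $P_{1/2,\rho}$ is the doubly symmetric binary source with correlation
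$\rho$.

\begin{thm}\label{thm:binary}
Fix $0<\delta<\alpha\le1/2$. The following hold as $\rho\downarrow0$.
\begin{enumerate}
\item For the set up $P_{\alpha,\rho}$ and the target $P_{\delta,\rho}$,
\[
1-2\alpha(1-\alpha)-o(1)\le R^*\le1+o(1),\qquad
\liminf\RK\ge\frac{\alpha^4(1-\alpha)^4}{6h(\delta)}.
\]
\item For the set up $P_{1/2,\rho}$ and the target
$P_{\delta,\rho}\otimes P_{\delta,-\rho}$,
\[
R^*\to\frac12,\qquad \liminf\RK\ge\frac1{3072\,h(\delta)}.
\]
\end{enumerate}
\end{thm}

Choosing $\alpha$, then $\delta$, and then $\rho$ small in the first part
answers the question of \cite{PP10,PP14}.

\begin{corol}\label{cor:gap}
For every $\epsilon>0$ there are a binary set up and a binary target with
$|R^*-1|\le\epsilon$ and $\RK\ge1/\epsilon$.
\end{corol}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:binary}]
\emph{Upper bounds on $R^*$.} Expanding in $\rho$,
\begin{equation}\label{eq:expand}
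\frac{P_{\delta,\rho}(u,v)}{P_{\delta,\rho}(u)P_{\delta,\rho}(v)}
=1+4\rho(u-\delta)(v-\delta)+O(\rho^2).
\end{equation}
So the binary families have rank $1$, and the product has rank $2$. Apply
Theorem~\ref{thm:rank}.

\emph{Lower bounds on $R^*$.} Let
$\alpha'=(\alpha-\delta)/(1-2\delta)\le\alpha$, so that $w_\alpha$ is the
convolution of $w_{\alpha'}$ and $w_\delta$ modulo $2$. For each sample $x$,
Alice chooses $(z_1,u)$ with $z_1\oplus u=x$, with probability
$w_{\alpha'}(z_1)w_\delta(u)/w_\alpha(x)$, and announces $z_1$. Bob splits $y$
as $z_2\oplus v$ in the same way and announces $z_2$. The law of
$(z_1,z_2,u,v)$ is proportional to
\[
w_{\alpha'}(z_1)w_{\alpha'}(z_2)w_\delta(u)w_\delta(v)
\big(1+\rho(-1)^{z_1+z_2+u+v}\big).
\]
Given the transcript, the pairs $(u,v)$ are independent across positions.
Their law is $P_{\delta,\rho}$ where $z_1=z_2$, and $P_{\delta,-\rho}$
elsewhere. Each view can be simulated from the transcript and that party's own
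bits $u$ or $v$. The parties output the first $m$ pairs of each type needed.
This is perfectly secure whenever there are enough such pairs. As
$\rho\to0$,
\[
\Pr(z_1=z_2)\to1-2\alpha'(1-\alpha')\ge1-2\alpha(1-\alpha),
\]
and the limit is $1/2$ if $\alpha=1/2$. The law of large numbers gives both
lower bounds.

\emph{Lower bounds on $\RK$.} Let $\theta=\alpha^2(1-\alpha)^2\le1/16$ and
$R_0=\theta^2/(6h(\delta))$. Let $(X,Y)\sim P_{\alpha,\rho}$ and
$(U,V)\sim P_{\delta,\pm\rho}$. By \eqref{eq:expand}, the $\chi^2$ bound and
$h(\delta)\ge2\delta$, we have for all small $\rho$
\[
\operatorname{Cov}(X,Y)\ge3\theta\rho,\quad I(X;Y)\le2\rho^2,\quad
I(U;V)\le24\delta^2\rho^2\le6h(\delta)\rho^2,\quad H(U)=H(V)\le2h(\delta).
\]
Given $(a_1,a_2,a_3)=K[X;Y|Q]$, we find $Q'$ with
$R_0K[U;V|Q']\le(a_1,a_2,a_3)$. If $a_3\ge\theta^2\rho^2$, take $Q'$ constant.
If $a_1\ge\theta^2$, take $Q'=V$. If $a_2\ge\theta^2$, take $Q'=U$.

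In the remaining case, the law of total covariance and Pinsker's inequality
give
\[
3\theta\rho\le\sqrt{a_3/2}+\tfrac12\sqrt{I(X;Q)I(Y;Q)}
\le\theta\rho+\tfrac12\sqrt{(a_1+2\rho^2)(a_2+2\rho^2)}.
\]
Hence $a_1a_2\ge12\theta^2\rho^2-4\rho^4\ge9\theta^2\rho^2$. Write
$\delta'=\Pr(U=1)=\Pr(V=1)$ and $\Pr(U=V=1)=\delta'^2(1+\tau)$. Then
$\delta'\to\delta$, and $|\tau|\le4\rho\le\sqrt{a_1a_2}/\theta^2$. So
$\tau=e_1e_2$ for some $e_1,e_2$ with $|e_i|\le\sqrt{a_i}/\theta\le1$.

Let $Q'$ be a uniform sign. Given $Q'$, let $V$ and $U$ be independent bits
with means $\delta'(1+e_1Q')$ and $\delta'(1+e_2Q')$. Then $(U,V)$ has the
correct law, $I(U;V|Q')=0$, and
\[
I(V;Q'|U)\le I(V;Q')\le\frac{\delta'e_1^2}{1-\delta'}\log e
\le\frac{3\delta a_1}{\theta^2}\le\frac{a_1}{R_0}.
\]
Likewise $I(U;Q'|V)\le a_2/R_0$. Thus $\RK\ge R_0$ for either sign. By
additivity, $\RK\ge R_0/2$ for the product target.
\end{IEEEproof}

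\subsection{Proof of Theorem~\ref{thm:rank}}\label{sec:proofrank}

Suppose that a fixed $R>r/s$ is achievable along a sequence $\rho\to0$. Fix
$\eta>1$ with $\eta r<Rs$. Let $G$ be a large integer and put
$\epsilon=G^{-\eta}$. The letters $c,c'$ denote positive constants which may
change from line to line, but which do not depend on $G$ or $\rho$. All
$o(\cdot)$ terms refer to $\rho\to0$ with $G$ fixed.

\emph{Step 1: the choice of $Q$.}
Let $d=\min\{|\sX|,|\sY|\}-1$. The singular value decomposition gives
\[
p(x,y)=p(x)p(y)\Big(1+\sum_{j=1}^d\lambda_j\phi_j(x)\psi_j(y)\Big),
\]
where the $\phi_j(X)$, and likewise the $\psi_j(Y)$, are orthonormal with mean
zero. These functions are bounded by $c$, because the marginals are bounded
away from zero. We have $0\le\lambda_j\le c\rho$ for all $j$, and
$\lambda_j=o(\rho)$ for $j>r$.

We extend Wyner's construction for the binary symmetric source~\cite{Wyner}.
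Let $\omega_j=\sqrt{d\lambda_j}$. Let $Q=(j,\xi)$ be uniform on
$\{1,\dots,d\}\times\{\pm1\}$, and set
\[
p(x,y|j,\xi)=p(x)\big(1+\xi\omega_j\phi_j(x)\big)\cdot
             p(y)\big(1+\xi\omega_j\psi_j(y)\big).
\]
For small $\rho$ these are p.m.f.s, and their average is $p(x,y)$. We have
$I(X;Y|Q)=0$ and
\[
p(j,\xi|x,y)=\frac1{2d}\Big(1+\xi\omega_j\big(\phi_j(x)+\psi_j(y)\big)
 +O(\rho)\Big).
\]
In particular $I(XY;Q)\le c\rho$, which bounds both $I(Y;Q|X)$ and
$I(X;YQ)=I(X;Q)$.

Given $\mu$, let $z_j$ be a multiple of $\epsilon$ nearest to $\E_\mu\phi_j$
for $j\le r$, and let $z_j=0$ for $j>r$. Define
\[
\gamma_\mu(j,\xi|y)=\frac1{2d}\Big(1+\xi\omega_j\big(z_j+\psi_j(y)\big)\Big).
\]
There are $N\le(c/\epsilon)^r$ such channels. By the $\chi^2$ bound and
Pinsker's inequality, the left side of \eqref{eq:pred} is at most
\[
c\sum_j\lambda_j(\E_\nu\phi_j-z_j)^2+c\rho^2
\le c\rho\epsilon^2+o(\rho)+c\rho\,D(\nu\|\mu),
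\]
uniformly in $\mu,\nu,y$. So $Q$ is
$(N,\,c\rho\epsilon^2+o(\rho),\,c\rho)$-predictable. With $t=\sqrt\rho$ we get
$\beta_t\le c\rho\epsilon^2+o(\rho)$.

\emph{Step 2: the choice of $W$.}
Decompose the target in the same way, with singular values $\sigma_k$ and
functions $f_k(u),g_k(v)$. Then $\E[g_k(V)|U]=\sigma_kf_k(U)$, and
$\sigma_k\ge c'\rho$ for $k\le s$. Fix $a>0$, independent of $G$ and $\rho$,
with $as|f_k(u)|\le1$ for all $k,u$. Let $W_1,\dots,W_s$ be independent, each
uniform on the $G$ equally spaced points from $-a$ to $a$. Couple
$W=(W_1,\dots,W_s)$ with $U$ by
\[
p(u|w)=p(u)\Big(1+\sum_{k\le s}w_kf_k(u)\Big),
\]
and impose $W-U-V$. The marginal of $U$ is correct because $\E W=0$. Moreover,
$\E[f_k(U)|W]=W_k$.

Theorem~\ref{thm:main} now supplies $T,Q'$ with $WT-U-V$ and
$I(W;V|Q'T)=0$. Since $I(U;V)=O(\rho^2)$, they satisfy
\begin{align}
I(W;Q'|T)&\le I(W;Q'V|T)\le c\rho\epsilon^2+o(\rho),\label{eq:s1}\\
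I(V;Q'|T)&\le I(U;V)+I(V;Q'|UWT)\le c\rho,\label{eq:s2}\\
I(U;T|W)&\le I(U;V)+I(U;T|VW)=o(1),\label{eq:s3}\\
I(W;T)&\le I(U;V)+I(UW;T|V)\le\frac{\eta r}{R}\log G+c.\label{eq:s4}
\end{align}

\emph{Step 3: two estimates of one covariance.}
We have $H(W)=s\log G$ and $\eta r/R<s$. So for large $G$, \eqref{eq:s4} and
Fano's inequality show that every guess of $W$ from $T$ fails with probability
at least $c'$. Apply this to the grid point nearest to $\E[W|T]$. When it
fails, some coordinate of $W-\E[W|T]$ has magnitude at least $a/G$. Hence, for
some $k\le s$,
\[
\E\big|W_k-\E[W_k|T]\big|\ge c'/G.
\]
Let $F_0$ be the sign of $W_k-\E[W_k|T]$, and let $F=F_0-\E[F_0|T]$. Then $F$
is a function of $(W,T)$, with $|F|\le2$, $\E[F|T]=0$ and $\E[FW_k]\ge c'/G$.
By \eqref{eq:s3} and Pinsker's inequality,
$\E\big|\E[f_k(U)|WT]-W_k\big|=o(1)$. Therefore
\begin{equation}\label{eq:lower}
\E[Fg_k(V)]=\sigma_k\E[Ff_k(U)]\ge c'\rho/G-o(\rho).
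\end{equation}
On the other hand, $F$ and $V$ are independent given $(Q',T)$. So
\begin{align}
\E[Fg_k(V)]
&=\E\Big[\big(\E[F|Q'T]-\E[F|T]\big)
         \big(\E[g_k(V)|Q'T]-\E[g_k(V)|T]\big)\Big]\notag\\
&\stackrel{(a)}{\le}c\sqrt{I(W;Q'|T)\,I(V;Q'|T)}
\stackrel{(b)}{\le}c\rho\epsilon+o(\rho),\label{eq:upper}
\end{align}
where (a) uses the Cauchy--Schwarz and Pinsker inequalities, and (b) uses
\eqref{eq:s1} and \eqref{eq:s2}. Divide \eqref{eq:lower} and \eqref{eq:upper}
by $\rho$ and let $\rho\to0$. We obtain $c'/G\le cG^{-\eta}$, which is false
for large $G$.\hfill$\blacksquare$

\section{Application to Oblivious Transfer}\label{sec:reverse}

\subsection{A Reverse Inclusion}

The tension bound transfers an auxiliary variable from the set up to the
target. One can also transfer it in the other direction, paying for the
entropy that the protocol wastes. Put
\[
\bh(X;Y):=\big(H(Y|X),\,H(X|Y),\,I(X;Y)\big).
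\]
Call $(U,V)$ \emph{reduced} if $U\wedge V$ is constant, the p.m.f.s
$p_{V|U=u}$ are distinct, and the p.m.f.s $p_{U|V=v}$ are distinct.

\begin{thm}\label{thm:reverse}
If $(U,V)$ is reduced and $R$ is achievable, then
\[
R\,\KK(U;V)+\bh(X;Y)-R\,\bh(U;V)\subseteq\KK(X;Y).
\]
\end{thm}
\begin{IEEEproof}
We first show that
\begin{equation}\label{eq:rigid}
I(\bU\bV;M)=o(n),\qquad H(\bU|\bX M)=o(n),\qquad H(\bV|\bY M)=o(n).
\end{equation}
Let $T=(J,M,U_{<J},V_{<J})$. By \eqref{eq:sec} and Lemma~\ref{lem:single},
both $I(U_J;T|V_J)$ and $I(V_J;T|U_J)$ tend to zero. Reduce the alphabet of
$T$ while preserving these two quantities, $I(U_JV_J;T)$ and the law of
$(U_J,V_J)$. In any subsequential limit, $T$ is independent of $(U,V)$,
because $U\wedge V$ is constant. So
$I(\bU\bV;M)=mI(U_JV_J;T)+o(m)=o(n)$.

Lemma~\ref{lem:single} also gives $I(V_J;J\bX M|U_J)=o(1)$. By
\eqref{eq:markov} and Pinsker's inequality, the expected distance between the
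law of $V_J$ given $(J,\bX,M)$ and $p_{V|U=U_J}$ tends to zero. The p.m.f.s
$p_{V|U=u}$ are distinct, so $U_J$ can be recovered from $(J,\bX,M)$ with
vanishing error. By Fano's inequality,
$H(\bU|\bX M)\le mH(U_J|J\bX M)=o(n)$. The last claim in \eqref{eq:rigid} is
symmetric.

Now take any finite valued $Q'$ jointly distributed with $(U,V)$, and generate
$\bQ'$ memorylessly from $(\bU,\bV)$. By \eqref{eq:sec},
$I(\bU\bQ';\bY M|\bV)=o(n)$. Hence
\[
H(\bX|\bY M\bQ')\ge H(\bU|\bV\bY M\bQ')-H(\bU|\bX M)=mH(U|VQ')-o(n).
\]
Similarly, $H(\bY|\bX M\bQ')\ge mH(V|UQ')-o(n)$. Next,
\begin{align*}
&I(\bX\bU;\bY\bV|M)-I(\bX\bU;\bY\bV|M\bQ')\\
&\quad=H(\bQ'|M)-H(\bQ'|\bX\bU M)-H(\bQ'|\bY\bV M)+H(\bQ'|\bU\bV)\\
&\quad\ge H(\bQ')-H(\bQ'|\bU)-H(\bQ'|\bV)+H(\bQ'|\bU\bV)-o(n)\\
&\quad=m\big(I(U;V)-I(U;V|Q')\big)-o(n),
\end{align*}
and $I(\bX\bU;\bY\bV|M)=I(\bX;\bY|M)\le nI(X;Y)$. Together, the three
estimates give
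\[
K[\bX;\bY|M\bQ']\le n\bh(X;Y)-m\bh(U;V)+mK[U;V|Q']+o(n).
\]
The left side lies in $n\KK(X;Y)$, by additivity and convexity. Divide by $n$
and use closedness.
\end{IEEEproof}

\subsection{Oblivious Transfer as Target and as Set Up}

Oblivious linear evaluation $\OLE_q$ is the pair $X=(a,b)$, $Y=(z,az+b)$, with
$a,b,z$ independent and uniform in $\mathbb{F}_q$. Random bit OT is
$\OT=\OLE_2$, a uniformly random edge of an $8$-cycle. It is reduced, and its
three axis intercepts equal $1$. Also, $\bh(\OLE_q)=(1,1,1)\log q$.

\begin{corol}
For the set up $\OLE_q$ and the target $\OT$,
\[
R^*\le\frac{2\log q+3}{\log5},\qquad \RK\ge\log q-3 .
\]
In particular, $R^*<\RK$ for all $q\ge2^{32}$.
\end{corol}
\begin{IEEEproof}
For $\OLE_q$, the coordinates of $K[X;Y|Q]$ add up to
\begin{equation}\label{eq:sum}
2\log q-\big(3H(XY|Q)-2H(X|Q)-2H(Y|Q)\big).
\end{equation}
We show that this is at least $\log q-3$. This is a form of the known fact
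that the mutual information of an incident point and line cannot be
extracted~\cite{Muchnik}.

Let $A$ be the $q^2\times q^2$ incidence matrix, let $\mathbf{1}$ be the
all-ones matrix, and put $A_0=A-\mathbf{1}/q$. Then
$A_0A_0^{\mathsf T}=qI-P$, where $P$ is the positive semidefinite matrix
indicating equal slopes. So $\|A_0\|_{2\to2}\le\sqrt q$. Also
$\|A_0\|_{1\to\infty}\le1$, and Riesz--Thorin interpolation gives
$\|A_0\|_{3/2\to3}\le q^{1/3}$. Since $\|\mathbf{1}/q\|_{3/2\to3}=q^{1/3}$, we
get $\|A\|_{3/2\to3}\le2q^{1/3}$. For any p.m.f.\ $\pi$ on incident pairs,
Jensen's inequality now gives
\[
H_\pi(XY)-\tfrac23H_\pi(X)-\tfrac23H_\pi(Y)
\le\log\sum_{x,y}A(x,y)\pi(x)^{2/3}\pi(y)^{2/3}\le1+\tfrac13\log q .
\]
Applying this to each value of $Q$ proves the claim. By convexity, $\KK(\OT)$
contains every non-negative vector with coordinate sum at least $1$. Hence
$\RK\ge\log q-3$.

For $(U,V)\sim\OT$, let $Q'$ be a uniform vertex on Bob's side of the
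$8$-cycle. Given $Q'$, draw $(U,V)$ from the path of four edges centered at
$Q'$, with probabilities $(1,4,4,1)/10$. Each edge then has total probability
$1/8$, as required. We have
\[
H(UV|Q')=1+h(\tfrac15),\qquad H(U|Q')=1,\qquad
H(V|Q')=h(\tfrac15)+\tfrac15 .
\]
Since $h(\frac15)=\log5-\frac85$, the coordinate sum \eqref{eq:sum} for this
choice is $3-\log5$. Summing coordinates in Theorem~\ref{thm:reverse} gives
\[
R(3-\log5)+3\log q-3R\ge\log q-3,
\]
which is the stated bound.
\end{IEEEproof}

\begin{eg}
\emph{OT as the set up.} Take the reduced target
$P_{1/2,1-\epsilon}\otimes P_{1/2,\epsilon}$, and let $\epsilon\to0$. Then
$\bh(U;V)\to(1,1,1)$. The region of the first factor contains $(o(1),0,0)$ and
$(0,o(1),0)$. That of the second contains $(0,0,o(1))$. It also contains
$(o(1),o(1),0)$, since the two bits can be generated independently from a
common bit having correlation $\sqrt\epsilon$ with each. So for some
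$\zeta\to0$, $\KK(U;V)$ contains all permutations of $(\zeta,\zeta,0)$ and of
$(1+\zeta,0,0)$.

A point of $\KK(\OT)$ either has two coordinates at least $\zeta$, or has two
below $\zeta$. In the second case its remaining coordinate is at least
$1-o(1)$, by closedness. Thus $\RK\ge1-o(1)$. However, if a fixed $R$ is
achievable along a sequence $\epsilon\to0$, then Theorem~\ref{thm:reverse}
gives $(1-R)(1,1,1)\in\KK(\OT)$. This closed region does not contain the
origin, so $\limsup R^*<1$.
\end{eg}

The gaps obtained for OT are constant factors. We do not know whether
$\RK/R^*$ is unbounded when the target, or the set up, is required to be OT.
Our bounds determine the limiting rate in the second part of
Theorem~\ref{thm:binary}, but a formula for $R^*$ for general pairs remains
open.

\end{document}
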